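\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\M}{\mathcal{M}_\lambda}
\newcommand{\law}{\mathcal{L}}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}

\title{A short proof of exponential mixing for stochastic reaction-diffusion equations on the line driven by space-time white noise}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Shang, Zhai and Zhang proved that the equation
\[
du=\tfrac12\partial_{xx}u\,dt+b(u)\,dt+\sigma(u)\,W(dt,dx),\qquad t\ge0,\ x\in\R,
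\]
with a sufficiently dissipative drift has a unique invariant measure and mixes exponentially fast in a weighted $L^2$ space. We give a short proof, with the same range of parameters and the same rates. It uses neither a comparison theorem nor an a priori moment estimate uniform in time. Switching off the noise near the zeros of the difference of two solutions makes the It\^o correction vanish, and this gives a Kato inequality. The It\^o isometry and Banach's fixed point theorem then finish the proof. We also obtain mixing in a weighted $L^1$ space for every Lipschitz $\sigma$, and a short proof of irreducibility.

\medskip
\noindent\textbf{Keywords:} Stochastic reaction-diffusion equations; Kato inequality; invariant measures; exponential mixing; irreducibility.

\medskip
\noindent\textbf{AMS Subject Classification:} Primary 60H15; Secondary 35R60.
\end{abstract}

\tableofcontents

\section{Introduction}

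This paper is about the long-time behaviour of the stochastic reaction-diffusion equation
\begin{equation}\label{eq}
\left\{
\begin{aligned}
du(t,x)&=\tfrac12\partial_{xx}u(t,x)\,dt+b(u(t,x))\,dt+\sigma(u(t,x))\,W(dt,dx),\quad t\ge0,\ x\in\R,\\
u(0,x)&=f(x),\quad x\in\R.
\end{aligned}
\right.
\end{equation}
Here $W$ is a space-time white noise relative to a filtration $\{\mathcal F_t\}$ satisfying the usual conditions, and $\sigma$ is Lipschitz with constant $L_\sigma$. Our main concern is a dissipative drift: $z\mapsto b(z)+\alpha z$ is nonincreasing for some $\alpha>0$.

Invariant measures for such equations on bounded domains have a long history; see \cite{C03,FP11,M93}. For existence on unbounded domains, see \cite{AT26,AM03,EH01,TZ98}. Uniqueness and exponential mixing for \eqref{eq} are due to Shang, Zhai and Zhang \cite[Theorem 5.5]{SZZ}. Their theorem covers locally Lipschitz drifts of polynomial growth with $\alpha>L_\sigma^4/8$. It is contained in Theorem \ref{main} below.

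The proof in \cite{SZZ} takes well-posedness \cite{AM03,MZ99} and the comparison theorem as given, and has three parts. Contractivity is proved for ordered initial values and then extended to general ones. A second moment bound, uniform in time, is obtained from three auxiliary equations and further comparisons \cite[Proposition 5.3, Lemmas 5.7--5.9]{SZZ}. Finally, the equation is started in the remote past with a two-sided noise. A similar scheme is used for reflected equations in \cite{SZZ2}.

The only SPDE theory we need is the classical one for globally Lipschitz coefficients. The paper makes three points.
\begin{itemize}
\item[I.] Exponential contractivity. We bound the absolute value of the difference of any two solutions directly (Lemma \ref{kato}). The usual obstruction is the infinite correction term in It\^o's formula. But a smoothed absolute value is curved only near zero, where the noise in the difference is small. We remove the noise there, at a small cost, and the correction term disappears.

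\item[II.] Exponential mixing. Contractivity makes the time-$t$ map on laws a strict contraction for large $t$, and the invariant measure is its fixed point. The uniform moment bound, the longest part of the earlier proof, becomes a one-line consequence. In particular, the uniform moment hypothesis of \cite[Theorem 5.1]{SZZ} is not needed, and mixing in $W_1$ holds however large $L_\sigma$ is.

\item[III.] Irreducibility. A deterministic push shows that the support of the law of $u(T)$ is invariant under a dense set of translations. This recovers \cite[Theorem 6.1]{SZZ} without a random controlled equation.
\end{itemize}

Lemma \ref{kato} is a stochastic form of Kato's inequality \cite{K72}. Its closest predecessor is the inequality of Fournier and Printems \cite[Section 2]{FP11} for the $L^1([0,1])$ distance between two solutions with Lipschitz coefficients. Following \cite{DP93}, they use finite-dimensional noises and the variational It\^o formula. Applying the scalar It\^o formula to a mollified solution, as we do, is a familiar method \cite{MPS06}; what we add is the cutoff that cancels the correction term. Obtaining an invariant measure from a Wasserstein contraction is standard; see \cite{FFRS,HMS11} for related arguments. In III, steering just before time $T$ by Girsanov's theorem is as in \cite{PZ95,SZZ}, and translation invariance of supports is a known device; see \cite{CF}.

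Section 2 sets out the framework. Sections 3, 4 and 5 treat I, II and III in turn.

\medskip
\noindent\textbf{Convention on constants.} The letter $C$ stands for a finite constant, not necessarily the same at each occurrence.

\section{Framework}

We write $\langle f,g\rangle=\int_\R fg\,dx$, $\law(X)$ for the law of $X$, and $C_b$ for the bounded continuous functions on $\R$.

\begin{definition}
Let $F,G$ be predictable random fields with locally bounded paths. An adapted continuous random field $u$ \emph{satisfies} $du=(\frac12\partial_{xx}u+F)\,dt+G\,dW$ if, for all $\psi\in C_c^\infty(\R)$ and $t\ge0$, almost surely,
\[
\langle u(t)-u(0),\psi\rangle=\int_0^t\big[\tfrac12\langle u(s),\psi''\rangle+\langle F(s),\psi\rangle\big]ds+\int_0^t\!\!\int_\R\psi(y)G(s,y)\,W(ds,dy).
\]
It is a \emph{solution} of \eqref{eq} if this holds with $F=b(u)$ and $G=\sigma(u)$. The initial value may be random.
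\end{definition}

For $\lambda\ge0$, let $L^p_\lambda=L^p(\R,e^{-\lambda|x|}dx)$. Let $\M$ be the class of predictable fields $u$ with $\sup_{t\le T}\E\|u(t)\|^2_{L^2_\lambda}<\infty$ for every finite $T$. Denote the heat kernel by $p_t(x,y)=(2\pi t)^{-1/2}e^{-(x-y)^2/(2t)}$ and its semigroup by $P_t$, and put
\[
J(F)(t)=\int_0^tP_{t-s}F(s)\,ds,\qquad
I(G)(t,x)=\int_0^t\!\!\int_\R p_{t-s}(x,y)G(s,y)\,W(ds,dy).
\]
Since $e^{-\lambda|x|}=\min(e^{\lambda x},e^{-\lambda x})$, we have $P_te^{-\lambda|\cdot|}\le e^{\lambda^2t/2}e^{-\lambda|\cdot|}$. Also $p_t^2=(4\pi t)^{-1/2}p_{t/2}$. Jensen's inequality and the It\^o isometry therefore give
\begin{align}
\|P_tf\|^p_{L^p_\lambda}&\le e^{\lambda^2t/2}\|f\|^p_{L^p_\lambda},\qquad p\ge1,\label{heat}\\
\E\|I(G)(t)\|^2_{L^2_\lambda}&\le\int_0^t\frac{e^{\lambda^2(t-s)/4}}{\sqrt{4\pi(t-s)}}\,\E\|G(s)\|^2_{L^2_\lambda}\,ds.\label{iso}
\end{align}

Set $\|u\|_{p,T}=\sup_{t\le T,\,x\in\R}\|u(t,x)\|_{L^p(\Omega)}$ for $p\ge2$, and let $f\in C_b$. We use two classical facts; see \cite[Chapter 3]{W86}, and \cite{DS,S94} for random coefficients.
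\begin{itemize}
\item[(F1)] Let $B(t,x,z)$ and $G(t,x,z)$ be predictable random coefficients that are $\ell$-Lipschitz in $z$ and bounded by the constant $\ell$ at $z=0$. Then Picard iteration gives a solution of $u=P_tf+J(B(u))+I(G(u))$. Each $\|u\|_{p,T}$ is bounded in terms of $p,T,\ell$ and $\sup|f|$.
\item[(F2)] If $F,G$ are predictable and $\|F\|_{p,T}+\|G\|_{p,T}<\infty$ for all $p,T$, then $u=P_tf+J(F)+I(G)$ has a continuous version, for which the identity in Definition 2.1 holds.
\end{itemize}

The hypotheses are labelled as in \cite{SZZ}. Each is required for all $x,y\in\R$.

\medskip
\noindent\textbf{(H1)} $|b(x)-b(y)|\le L_b|x-y|$.

\smallskip
\noindent\textbf{(H2)} $|\sigma(x)-\sigma(y)|\le L_\sigma|x-y|$.

\smallskip
\noindent\textbf{(H3)} $|\sigma(x)|\ge c$, where $c>0$.

\smallskip
\noindent\textbf{(H4)} $(b(x)-b(y))(x-y)\le-\alpha(x-y)^2$, where $\alpha>0$.

\section{Exponential contractivity}

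No continuity or growth condition on $b$ is needed in this section. Note that (H4) makes $b$ monotone, hence locally bounded.

\begin{theorem}\label{contr}
Assume (H2) and (H4). Let $\lambda\ge0$, and let $u^1,u^2$ be solutions of \eqref{eq} with $u^2-u^1\in\M$. Then
\begin{equation}\label{c}
\big(\E\|u^2(t)-u^1(t)\|^p_{L^p_\lambda}\big)^{1/p}\le Ke^{-\kappa t}\big(\E\|u^2(0)-u^1(0)\|^p_{L^p_\lambda}\big)^{1/p},\qquad t\ge0,
\end{equation}
in each of the following cases:
\begin{itemize}
\item[(i)] $p=1$, $\kappa=\alpha-\lambda^2/2$ and $K=1$;
\item[(ii)] $p=2$, $\kappa$ satisfies
\begin{equation}\label{kappa}
\kappa+\frac{\lambda^2}{8}<\alpha-\frac{L_\sigma^4}{8},\qquad\kappa+\frac{\lambda^2}{4}\le\alpha,
\end{equation}
and $K=(1-q)^{-1/2}$, where $q=L_\sigma^2\big(8(\alpha-\kappa)-\lambda^2\big)^{-1/2}<1$.
\end{itemize}
\end{theorem}

The theorem rests on the next lemma, which says that a drift pointing towards zero can be dropped. The extra term $R$ is used only to construct solutions in Proposition \ref{exist}. We take $\sgn0=0$.

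\begin{lemma}\label{kato}
Let $w\in\M$ satisfy
\[
dw=(\tfrac12\partial_{xx}w+D+R)\,dt+Sw\,dW,
\]
where $D,R,S$ are predictable with locally bounded paths, $\sgn(w)D=-|D|$, $R\in\M$, and $|S|\le L$ for a constant $L$. Then for each $t>0$, almost surely,
\begin{equation}\label{k}
|w(t)|\le P_t|w(0)|+J(|R|)(t)+I(S|w|)(t)\qquad\text{a.e. on }\R.
\end{equation}
\end{lemma}

\begin{proof}[Proof of Theorem \ref{contr}]
By (H2) and (H4), the lemma applies with $R=0$ and
\[
w=e^{\alpha t}(u^2-u^1),\qquad D=e^{\alpha t}\big(b(u^2)-b(u^1)\big)+\alpha w,\qquad S=\frac{\sigma(u^2)-\sigma(u^1)}{u^2-u^1},
\]
where $0/0=0$. Thus $|w(t)|\le P_t|w(0)|+I(S|w|)(t)$. Taking expectations and using \eqref{heat} proves (i).

For (ii), square this inequality. The two terms on the right are orthogonal in $L^2(\Omega)$, so \eqref{heat} and \eqref{iso} give
\[
\E\|w(t)\|^2_{L^2_\lambda}\le e^{\lambda^2t/2}\,\E\|w(0)\|^2_{L^2_\lambda}+L_\sigma^2\int_0^t\frac{e^{\lambda^2(t-s)/4}}{\sqrt{4\pi(t-s)}}\,\E\|w(s)\|^2_{L^2_\lambda}\,ds.
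\]
By \eqref{kappa}, the finite number $N=\sup_{t\le T}e^{-2(\alpha-\kappa)t}\E\|w(t)\|^2_{L^2_\lambda}$ satisfies
\[
N\le\E\|w(0)\|^2_{L^2_\lambda}+NL_\sigma^2\int_0^\infty\frac{e^{-(2(\alpha-\kappa)-\lambda^2/4)s}}{\sqrt{4\pi s}}\,ds=\E\|w(0)\|^2_{L^2_\lambda}+qN.
\]
As $q<1$ and $T$ is arbitrary, \eqref{c} follows.
\end{proof}

\begin{proof}[Proof of Lemma \ref{kato}]
Fix a nonnegative $\varphi\in C_c^\infty([0,t]\times\R)$. Double integrals below are over $[0,t]\times\R$. For a continuous field $h$ write
\[
\Lambda(h)=\langle h(t),\varphi(t)\rangle-\langle h(0),\varphi(0)\rangle-\iint h\,(\partial_s+\tfrac12\partial_{xx})\varphi\,dx\,ds.
\]

\textbf{Step 1.} We switch off the noise near zero.

For $\varepsilon>0$ let $\theta(z)=\sgn(z)(|z|-2\varepsilon)^+$. The random coefficient
\[
g(s,x,z)=\varepsilon^{-1}S(s,x)\big[\theta(w(s,x)+\varepsilon z)-w(s,x)\big]
\]
is $L$-Lipschitz in $z$ and bounded by $2L$ at $z=0$. By (F1) and (F2), the equation $r=I(g(r))$ has a continuous solution, with $\|r\|_{2,t}$ bounded uniformly in $\varepsilon$. Hence $v=w+\varepsilon r$ satisfies
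\begin{equation}\label{v}
dv=(\tfrac12\partial_{xx}v+D+R)\,dt+G\,dW,\qquad G=S\theta(v),\qquad\|v-w\|_{2,t}\le C\varepsilon.
\end{equation}

\textbf{Step 2.} We apply It\^o's formula to $v$.

Choose a smooth convex $\Phi$ with $\Phi(z)=|z|$ for $|z|\ge\varepsilon$. Then $|\Phi'|\le1$ and $\Phi'\theta=|\theta|$. Let $\eta_\delta$ be an even nonnegative mollifier supported in $[-\delta,\delta]$, and let $v_\delta=\eta_\delta*v$, the convolution being in space. Testing \eqref{v} with $\eta_\delta(x-\cdot)$ shows that $v_\delta(\cdot,x)$ is a real semimartingale. Apply It\^o's formula to $\varphi(s,x)\Phi(v_\delta(s,x))$ and integrate in $x$, by the stochastic Fubini theorem. Since $\Phi'(v_\delta)\partial_{xx}v_\delta\le\partial_{xx}[\Phi(v_\delta)]$, we get
\begin{equation}\label{ito}
\Lambda(\Phi(v_\delta))\le\iint\zeta_\delta(D+R)\,dx\,ds+\iint\zeta_\delta G\,dW+\frac12\iint\varphi\,\Phi''(v_\delta)\,(\eta_\delta^2*G^2)\,dx\,ds,
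\end{equation}
where $\zeta_\delta=\eta_\delta*(\varphi\Phi'(v_\delta))$.

\emph{Almost surely, the last term is zero for all small $\delta$.} Indeed, $v$ is uniformly continuous on compact sets. So for small $\delta$, the oscillation of $v(s,\cdot)$ on $[x-\delta,x+\delta]$ is at most $\varepsilon$ for every $(s,x)\in\operatorname{supp}\varphi$. If $\Phi''(v_\delta(s,x))\ne0$ at such a point, then $|v_\delta(s,x)|\le\varepsilon$. Hence $|v(s,\cdot)|\le2\varepsilon$ on that interval, and $G(s,\cdot)$ vanishes there.

As $\delta\to0$, we have $v_\delta\to v$ locally uniformly. Also $\zeta_\delta\to\varphi\Phi'(v)$, with $|\zeta_\delta|\le\sup\varphi$ and supports in a fixed compact set. By dominated convergence and the It\^o isometry, \eqref{ito} yields
\begin{equation}\label{ito2}
\Lambda(\Phi(v))\le\iint\varphi\,\big(\Phi'(v)D+|R|\big)\,dx\,ds+\iint\varphi\,S|\theta(v)|\,dW.
\end{equation}

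\textbf{Step 3.} We let $\varepsilon\to0$ and choose $\varphi$.

Both $\Phi(v)$ and $|\theta(v)|$ differ from $|w|$ by at most $|v-w|+2\varepsilon$. By \eqref{v}, the left side and the stochastic integral in \eqref{ito2} therefore converge in $L^2(\Omega)$. Along $\varepsilon=1/n$ the bounds $\E|v-w|^2\le Cn^{-2}$ are summable, so $v\to w$ a.e.\ on $\Omega\times[0,t]\times\R$. Thus $\Phi'(v)D\to-|D|\le0$ a.e., with domination by $|D|$. We conclude that
\[
\Lambda(|w|)\le\iint\varphi\,|R|\,dx\,ds+\iint\varphi\,S|w|\,dW.
\]
Take $\varphi(s,x)=\chi(x/k)P_{t-s}\psi(x)$, where $\chi,\psi\in C_c^\infty(\R)$ are nonnegative and $\chi(0)=1$. For some $a>0$ and all $k\ge1$,
\[
\varphi\le Ce^{-ax^2},\qquad|(\partial_s+\tfrac12\partial_{xx})\varphi|\le Ck^{-1}e^{-ax^2}.
\]
Since $w,R\in\M$, we may let $k\to\infty$ and obtain
\[
\langle|w(t)|,\psi\rangle\le\langle|w(0)|,P_t\psi\rangle+\iint(P_{t-s}\psi)\,|R|\,dx\,ds+\iint(P_{t-s}\psi)\,S|w|\,dW.
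\]
By the ordinary and stochastic Fubini theorems, this is \eqref{k} tested against $\psi$. Letting $\psi$ run through a countable dense family of nonnegative test functions completes the proof.
\end{proof}

\section{Exponential mixing}

We first show that mixing follows once solutions exist, and then check existence for drifts of polynomial growth. Fix $\lambda>0$ and consider the following condition.

\medskip
\noindent\textbf{(E)} For every $f\in C_b$, equation \eqref{eq} has a solution $u^f\in\M$ adapted to the augmented filtration of $W$.
\medskip

In either case of Theorem \ref{contr}, this solution is unique, and $f\mapsto u^f(t)$ is $Ke^{-\kappa t}$-Lipschitz from the dense subspace $C_b$ of $L^p_\lambda$ to $L^p(\Omega;L^p_\lambda)$. We keep the notation $u^f(t)$ for its unique continuous extension to $f\in L^p_\lambda$; see also Remark \ref{rough}. For a probability measure $m$ on $L^p_\lambda$, put
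\[
mT_t=\int\law(u^f(t))\,m(df).
\]
We call $m$ invariant if $mT_t=m$ for all $t\geq0$. Let $\mathcal P_p$ be the set of probability measures on $L^p_\lambda$ with finite $p$-th moment. It is complete for the Wasserstein metric $W_p$ \cite[Theorem 6.18]{V09}.

\begin{theorem}\label{abs}
Assume (H2), (H4) and (E). Let $p,\kappa,K$ be as in either case of Theorem \ref{contr}, with $\kappa>0$. Then there is exactly one invariant probability measure $\mu$ on $L^p_\lambda$. The number $M=(\int\|g\|^p_{L^p_\lambda}\,\mu(dg))^{1/p}$ is finite, and for all $f\in L^p_\lambda$ and $t\ge0$,
\begin{align}
W_p\big(\law(u^f(t)),\mu\big)&\le Ke^{-\kappa t}\big(\|f\|_{L^p_\lambda}+M\big),\label{mix}\\
\big(\E\|u^f(t)\|^p_{L^p_\lambda}\big)^{1/p}&\le M+Ke^{-\kappa t}\big(\|f\|_{L^p_\lambda}+M\big).\label{mom}
\end{align}
\end{theorem}

\begin{proof}
\textbf{Step 1.} We show that $(T_t)$ is a semigroup on $\mathcal P_p$ with
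\begin{equation}\label{W}
W_p(mT_t,m'T_t)\le Ke^{-\kappa t}\,W_p(m,m').
\end{equation}

If $\pi$ is a coupling of $m$ and $m'$, then $\int\law(u^f(t),u^g(t))\,\pi(df,dg)$ is a coupling of $mT_t$ and $m'T_t$. So \eqref{c} gives \eqref{W}. Taking $m'=\delta_0$ and using (E), we see that $T_t$ maps $\mathcal P_p$ into itself.

Fix $f\in C_b$ and $s\ge0$. Let $\tilde u^g$ be the solution started from $g\in C_b$ and driven by the noise shifted by time $s$. It has the law of $u^g$ and is independent of $\mathcal F_s$. Let $\xi=\sum_i\mathbf 1_{A_i}g_i$, where $(A_i)$ is a finite $\mathcal F_s$-measurable partition and $g_i\in C_b$. Then $\sum_i\mathbf 1_{A_i}\tilde u^{g_i}$ is a solution started from $\xi$, and its law at time $t$ is $\law(\xi)T_t$. The field $u^f(s+\cdot)$ is a solution with the same noise. Hence, by \eqref{c},
\[
W_p\big(\delta_fT_{s+t},\law(\xi)T_t\big)\le K\big(\E\|u^f(s)-\xi\|^p_{L^p_\lambda}\big)^{1/p}.
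\]
Let $\xi\to u^f(s)$ in $L^p(\Omega;L^p_\lambda)$. By \eqref{W}, we get $\delta_fT_{s+t}=\delta_fT_sT_t$. This extends to all $f\in L^p_\lambda$ by continuity, and then to all initial laws by integration.

\textbf{Step 2.} We take the fixed point.

Choose $\tau$ with $Ke^{-\kappa\tau}<1$. By \eqref{W} and Banach's theorem, $T_\tau$ has a unique fixed point $\mu\in\mathcal P_p$. Since $\mu T_tT_\tau=\mu T_\tau T_t=\mu T_t$, uniqueness gives $\mu T_t=\mu$ for all $t$. Now \eqref{mix} follows from \eqref{W} with $m=\delta_f$ and $m'=\mu$. The left side of \eqref{mom} equals $W_p(\delta_fT_t,\delta_0)$, and $M=W_p(\mu,\delta_0)$, so \eqref{mom} follows from the triangle inequality.

Finally, let $m$ be any invariant probability measure, with or without moments. For bounded Lipschitz $h$, \eqref{mix} and dominated convergence give
\[
\int h\,dm=\int\E h(u^f(t))\,m(df)\longrightarrow\int h\,d\mu\qquad(t\to\infty).
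\]
Hence $m=\mu$.
\end{proof}

We turn to the concrete condition of \cite{SZZ}.

\medskip
\noindent\textbf{(H5)} For some $\nu\ge1$ and all $x,y\in\R$,
\[
|b(x)-b(y)|\le L_b|x-y|\,(1+|x|^{\nu-1}+|y|^{\nu-1}).
\]

\begin{proposition}\label{exist}
Under (H2), (H4) and (H5), condition (E) holds for every $\lambda>0$. Moreover, $\|u^f\|_{p,T}<\infty$ for all $f\in C_b$, $p\ge2$ and $T<\infty$.
\end{proposition}

Existence under these hypotheses is known \cite{AM03,MZ99}, and \cite{SZZ} quotes it. To keep the paper self-contained, we derive it from Lemma \ref{kato} after the main theorem.

\begin{theorem}\label{main}
Assume (H2), (H4) and (H5), with $\alpha>L_\sigma^4/8$. Let $\lambda>0$ satisfy
\[
\frac{\lambda^2}{8}<\alpha-\frac{L_\sigma^4}{8}\qquad\text{and}\qquad\frac{\lambda^2}{4}<\alpha.
\]
Then $\sup_{t\ge0}\E\|u^f(t)\|^2_{L^2_\lambda}<\infty$ for every $f\in L^2_\lambda$, in particular for every $f\in C_b$. Equation \eqref{eq} has a unique invariant probability measure on $L^2_\lambda$, and it is exponentially mixing in $W_2$: \eqref{mix} holds with $p=2$ for every $\kappa>0$ satisfying \eqref{kappa}.
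\end{theorem}

\begin{proof}
The conditions on $\lambda$ ensure that some $\kappa>0$ satisfies \eqref{kappa}. Apply Proposition \ref{exist} and Theorem \ref{abs}.
\end{proof}

\begin{remark}
With $p=1$, the same proof gives a unique invariant measure on $L^1_\lambda$ and mixing in $W_1$ at rate $\alpha-\lambda^2/2$. This needs only (H2), (H4), (H5) and $0<\lambda^2<2\alpha$. The $W_1$ results of \cite{SZZ} assume a uniform moment bound or a zero of $\sigma$. They are stated without (H2), but presuppose well-posedness and the comparison theorem.
\end{remark}

\begin{remark}\label{rough}
In Theorem \ref{main}, the extension to $f\in L^2_\lambda$ agrees with actual solutions from rough data. Suppose that $u\in\M$ solves the equation on $[s,\infty)$ for every $s>0$, and that $u(s)\to f$ in $L^2(\Omega;L^2_\lambda)$ as $s\to0$. For $g\in C_b$, continuity and Proposition \ref{exist} give $u^g(s)\to g$ in the same sense. Apply \eqref{c} to $u$ and $u^g$ from time $s$, let $s\to0$, and then let $g\to f$. This gives $u(t)=u^f(t)$.
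\end{remark}

\begin{proof}[Proof of Proposition \ref{exist}]
For $n\ge0$, put $b_n(z)=b(z_n)-\alpha(z-z_n)$, where $z_n$ is the point of $[-n,n]$ nearest to $z$. Each $b_n$ is Lipschitz, satisfies (H4) and equals $b$ on $[-n,n]$. Also $|b_n(z)|\le C(1+|z|^\nu)$ uniformly in $n$. Let $v_n$ be the solution with drift $b_n$ and initial value $f$, given by (F1) and (F2).

Apply Lemma \ref{kato} to $w=v_n-v_m$, with $D=b_n(v_n)-b_n(v_m)$, $R=(b_n-b_m)(v_m)$, and $S$ the difference quotient of $\sigma$. Let $A(t)=\sup_x\|w(t,x)\|^2_{L^p(\Omega)}$; by continuity and Fatou's lemma, this is also the essential supremum. The Burkholder and Minkowski inequalities turn \eqref{k} into
\[
A(t)\le2T^2\|R\|_{p,T}^2+C_pL_\sigma^2\int_0^t(t-s)^{-1/2}A(s)\,ds,\qquad t\le T.
\]
Iterating once and applying Gronwall's lemma, we find
\[
\|v_n-v_m\|_{p,T}\le C\,\|(b_n-b_m)(v_m)\|_{p,T},
\]
with $C$ independent of $n$ and $m$. The choice $m=0$ shows that $\sup_n\|v_n\|_{p,T}<\infty$ for all $p,T$. For $n\ge m\ge1$,
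\[
|b_n(z)-b_m(z)|+|b(z)-b_m(z)|\le C(1+|z|^\nu)\,|z|/m,
\]
so $\|v_n-v_m\|_{p,T}\le C/m$. Thus $v_n$ converges to a predictable field $u$ in all these norms. By the last display, (H5) and H\"older's inequality, $b_n(v_n)\to b(u)$ in the same norms, and by (H2), $\sigma(v_n)\to\sigma(u)$. Hence $u=P_tf+J(b(u))+I(\sigma(u))$. By (F2), $u$ has a continuous version that solves \eqref{eq}. Like each $v_n$, it is adapted to the filtration of $W$.
\end{proof}

\section{Irreducibility}

This section is independent of Sections 3 and 4. Under (H1) and (H2), the solution from $f\in L^2_\lambda$ is understood in the mild sense:
\begin{equation}\label{mild}
u=P_tf+J(b(u))+I(\sigma(u)).
\end{equation}
By \eqref{heat} and \eqref{iso}, Picard iteration gives a solution in $\M$, also when a bounded deterministic forcing is added. By the usual stopping argument, it is unique on $[0,T]$, pathwise and in law, among predictable fields with $\int_0^T\|u(t)\|^2_{L^2_\lambda}dt<\infty$ a.s.; see \cite[Section 7.1]{DZ14}.

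\begin{theorem}
Assume (H1)--(H3), and let $\lambda,T>0$ and $f\in L^2_\lambda$. Then $\mathbb P(\|u(T)-g\|_{L^2_\lambda}<r)>0$ for all $g\in L^2_\lambda$ and $r>0$.
\end{theorem}

\begin{proof}
Let $\Sigma\subset L^2_\lambda$ be the support of $\law(u(T))$. It is closed and nonempty, and $C_c^\infty(\R)$ is dense in $L^2_\lambda$. So it suffices to prove that $\Sigma+g\subset\Sigma$ for every $g\in C_c^\infty(\R)$.

For $0<\delta<T$, put
\[
a(t,x)=\delta^{-1}(t-T+\delta)^+g(x),\qquad h=\partial_ta-\tfrac12\partial_{xx}a.
\]
Then $h$ is bounded with compact support in $[0,T]\times\R$, $J(h)=a$ and $a(T)=g$. Let $u_\delta$ solve \eqref{mild} with $J(h)$ added to the right side.

\textbf{Step 1.} We show that $u_\delta(T)\in\Sigma$ a.s.

By (H3), the field $H=h/\sigma(u_\delta)$ satisfies $|H|\le|h|/c$, so Novikov's condition holds. By Girsanov's theorem, $W(dt,dx)+H\,dt\,dx$ is a white noise on $[0,T]\times\R$ under a measure equivalent to $\mathbb P$. With this noise, $u_\delta$ solves \eqref{mild}. The claim follows from uniqueness in law.

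\textbf{Step 2.} We let $\delta\to0$.

Write $N(y)=\sup_{t\le T}(\E\|y(t)\|^2_{L^2_\lambda})^{1/2}$. The difference $d=u_\delta-u$ vanishes on $[0,T-\delta]$, and
\[
d-a=J\big(b(u_\delta)-b(u)\big)+I\big(\sigma(u_\delta)-\sigma(u)\big).
\]
By \eqref{heat} and \eqref{iso}, with $C$ independent of $\delta$,
\[
N(d-a)\le C\delta^{1/4}N(d)\le C\delta^{1/4}\big(N(d-a)+\|g\|_{L^2_\lambda}\big).
\]
Hence $u_\delta(T)\to u(T)+g$ in $L^2(\Omega;L^2_\lambda)$, and Step 1 gives $u(T)+g\in\Sigma$ a.s. The closed set $\Sigma-g$ thus has full measure under $\law(u(T))$, so it contains $\Sigma$.
\end{proof}

\end{document}
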